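\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\NE}{\operatorname{NE}}
\newtheorem*{theoA}{Theorem A}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{On Bonavero's theorem on non-projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric variety, non-projective variety, Mori theory}
\subjclass{14M25, 14E05, 14E30}
\maketitle

\noindent{\bf R\'esum\'e : } Nous donnons une preuve courte de la
classification, due \`a Bonavero, des contractions de Mori qui rencontrent
le diviseur exceptionnel lorsque l'\'eclatement d'une courbe invariante rend
projective une vari\'et\'e torique qui ne l'\'etait pas.

\medskip

\noindent{\bf Abstract: } Suppose that blowing up an invariant curve turns a
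non-projective toric manifold into a projective one. We give a short proof
of Bonavero's classification of the Mori contractions that meet the
exceptional divisor. It rests on one inequality and one exchange argument.

\section*{Introduction}

All toric varieties below are complex, smooth and complete, and curves are
irreducible. Let $X$ be a non-projective toric variety, and let $C\subset X$
be an invariant curve whose blow-up $\tilde X$ is projective, with exceptional
divisor $E$. Bonavero \cite[Th\'eor\`eme~A]{Bon} proved that a Mori extremal
curve meeting $E$ always comes from one of three constructions: a
\emph{trivial reduction}, a \emph{forbidden flip} or an \emph{elementary
transformation}. {\em We give a simpler proof of this theorem, in all
dimensions and with the full description of the contraction.}

The original proof, which is the only one we know of, makes separate analyses
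of the wall relation for $E\cdot\omega\geq0$ and $E\cdot\omega<0$, where
$\omega$ is the extremal curve. It uses Reid's description of toric extremal
contractions and of the fan around an extremal wall \cite{Rei}, a projectivity
criterion deduced from that description, an estimate from deformation theory,
and Kleinschmidt's classification in Picard number two \cite{Kle}. The proof
below quotes none of these. From toric Mori theory it takes only the cone
theorem and the existence of contractions, and it has two ingredients.

The first is the inequality
\[
H\cdot\Gamma+(H\cdot f)(E\cdot\Gamma)\leq0,
\]
where $H$ is ample on $\tilde X$, $\Gamma$ is a curve in $E$, and $f$ is the
class of a line in a fibre of $E\to C$. It replaces the projectivity
criterion, the deformation estimate and Kleinschmidt's theorem. We obtain it
by pushing $H$ forward to $X$, an idea taken from Bonavero's proof of his
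rigidity criterion \cite[Proposition~2]{Bon}.

The second is an exchange property of extremal relations, Lemma~\ref{exch}.
Its statement is due to Reid; see \cite[Theorem~1.5]{Cas} for a formulation in
terms of Batyrev's primitive relations. We prove it in a few lines, by
expanding the relation with respect to a maximal cone. The idea of splitting
an extremal relation into effective ones appears in Kresch
\cite[Theorem~2.4]{Kre} and in Cox and von Renesse
\cite[Proposition~2.1]{CvR}, where it shows that extremal relations are
primitive relations. Together, the two ingredients determine the relation of
$\omega$ by a single argument, whatever the sign of $E\cdot\omega$.

\medskip

\noindent{\bf Notation. }{\em We write $B_Z(W)$ for the blow-up of $W$ along
$Z$, $N_{Z/W}$ for the normal bundle, and $\PP(\mathcal E)$ for the bundle of
lines in $\mathcal E$. A curve $\omega$ in a projective manifold $W$ is Mori
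extremal if it spans an extremal ray of $\NE(W)$ and $-K_W\cdot\omega>0$.}

\medskip

The exchange property is proved in \S1 and the inequality in \S2. The three
constructions are recalled in \S3, and the theorem is stated and proved in \S4.

\section{Toric preliminaries}

\subsection{Notation and standard facts}\label{facts}

Let $W$ be a toric variety with lattice $N$ and fan $\Sigma$. The primitive
vectors of the rays of $\Sigma$ are called \emph{generators}, and we identify
a cone with its set of generators. A cone $\tau$ defines an invariant
subvariety $V(\tau)$, and a generator $x$ defines a divisor $D_x$. We use the
following facts; see \cite[\S\S3.3, 6.3, 6.4, 8.2, 15.4]{CLS}.

\begin{enumerate}
\item[(a)] The space $N_1(W)$ of real numerical classes of $1$-cycles is the
space of linear relations $\sum\gamma_x x=0$ among the generators. Here
$D_x\cdot\gamma=\gamma_x$ and $-K_W\cdot\gamma=\sum\gamma_x$. When we write a
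relation as an equation, the positive terms are on the left.

\item[(b)] For a maximal cone $\sigma$ and a generator $w\notin\sigma$, let
$r(\sigma,w)$ be the integral relation expressing $w$ in the basis $\sigma$,
with coefficient $1$ on $w$. If $\sigma=\tau\cup\{w\}$ and
$\sigma'=\tau\cup\{w'\}$ are the two maximal cones containing a wall $\tau$,
the curve $V(\tau)$ has class $r(\sigma,w')=r(\sigma',w)$.

\item[(c)] The cone $\NE(W)$ is generated by the invariant curves, so it is
closed and dual to the nef cone. Nef divisors are base point free. A divisor
that is positive on every invariant curve is ample.

\item[(d)] If $W$ is projective and $R$ is an extremal ray, there is a morphism
$\varphi_R$ with connected fibres onto a normal projective variety which
contracts exactly the curves with class in $R$. By the rigidity lemma
\cite[Lemma~1.15]{Deb}, it is unique up to isomorphism, even among such
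morphisms onto normal complete varieties.

\item[(e)] Let $S$ be a cone with $|S|\geq2$ and put $z=\sum_{s\in S}s$.
Blowing up $V(S)$ replaces each maximal cone $T\sqcup S$ by the family
\begin{equation}\label{family}
T\cup\{z\}\cup(S\setminus\{s\}),\qquad s\in S.
\end{equation}
The exceptional divisor is $D_z$.
\end{enumerate}

We shall also read (e) backwards. Suppose that a generator $z$ is the sum of a
set $S$ of at least two other generators, and that the maximal cones
containing $z$ fall into families \eqref{family}. Merging each family into the
cone on the basis $T\sqcup S$ exhibits $W$ as the blow-up of a toric variety
along $V(S)$. The new cones do meet along faces. Indeed, take a nonnegative
combination $\sum c_xx$ supported on one of them, and trade $m\sum_{s\in S}s$
for $mz$, where $m=\min_{s\in S}c_s$. The result is the unique expression of
the same vector in a cone of $\Sigma$, and it determines the $c_x$.

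\subsection{Extremal relations}

Let $W$ be projective and let $R$ be an extremal ray. By (c), $R$ contains the
class $\gamma$ of an invariant curve. Put
\[
P=\{x:\gamma_x>0\},\qquad Q=\{x:\gamma_x<0\}.
\]
By (b), $Q$ is a cone and at least two coefficients of $\gamma$ equal $1$.

\begin{lemm}[Reid]\label{exch}
We have $\gamma_p=1$ for all $p\in P$. Every maximal cone $\sigma\supset Q$
omits exactly one element of $P$, and
$\sigma_p:=(\sigma\cup P)\setminus\{p\}$ is a maximal cone for every $p\in P$.
\end{lemm}

\begin{proof}
Each $r(\sigma,w)$ lies in $\NE(W)$ (compare \cite[Lemma~1.4]{Cas}). Indeed, a
nef divisor $L$ is base point free, so $L\sim\sum_{x\notin\sigma}l_xD_x$ with
all $l_x\geq0$, and $L\cdot r(\sigma,w)=l_w\geq0$.

A relation is determined by its coefficients outside the basis $\sigma$. As
$\sigma\supset Q$, this gives
\[
\gamma=\sum_{w\in P\setminus\sigma}\gamma_w\,r(\sigma,w).
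\]
The terms are linearly independent and lie in $\NE(W)$. Since $\gamma$ is
extremal, there is exactly one, say $P\setminus\sigma=\{w\}$. Since $\gamma$
is a primitive integral vector, $\gamma_w=1$.

Now let $p\in P\cap\sigma$. The other maximal cone on the wall
$\sigma\setminus\{p\}$ contains $Q$ and omits $p$. By what we have just
proved, it contains $w$, and $\gamma_p=1$. This cone is therefore $\sigma_p$.
\end{proof}

The following consequence is well known; see \cite[Corollary~2.4]{Cas}.

\begin{lemm}\label{down}
If $\gamma$ is a relation $x+y=z$, then $\varphi_R:W\to Y$ is the blow-up of a
smooth projective toric variety $Y$ along $V(\{x,y\})$, with exceptional
divisor $D_z$.
\end{lemm}

\begin{proof}
By Lemma~\ref{exch}, the maximal cones containing $z$ come in pairs
$T\cup\{z,x\}$, $T\cup\{z,y\}$. Merging them gives a blow-up $\psi:W\to Y$
whose nontrivial fibres have class $\gamma$, so $\ker\psi_*=\RR\gamma$. No
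curve of $Y$ is numerically trivial: it leaves the affine orbit containing its
generic point, and so meets an invariant divisor that does not contain it.
Hence $\psi$ contracts exactly the curves with class in $R$, and
$\psi=\varphi_R$ by (d).
\end{proof}

\section{Negativity of the exceptional divisor}\label{secneg}

From now on $X$ is a non-projective toric variety of dimension $n$ with fan
$\Delta$, and $C\subset X$ is an invariant curve such that $\tilde X=B_C(X)$
is projective. In particular $n\geq3$. Let $\pi:\tilde X\to X$ be the blow-up,
$E$ its exceptional divisor and $\tilde\Delta$ the fan of $\tilde X$. The
symbols $D_x$ now denote divisors on $\tilde X$.

The curve $C$ corresponds to a wall $A=\{e_1,\dots,e_{n-1}\}$ between two
maximal cones $A\cup\{u\}$ and $A\cup\{v\}$. By (b), there is an integral
linear form $\lambda$ vanishing on $A$ with $\lambda(u)=1$ and
$\lambda(v)=-1$. Put $e=e_1+\dots+e_{n-1}$ and $A_i=A\setminus\{e_i\}$. Then
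$E=D_e$, and the maximal cones of $\tilde\Delta$ containing $e$ are
\begin{equation}\label{star}
A_i\cup\{e,u\},\qquad A_i\cup\{e,v\}\qquad(1\leq i\leq n-1).
\end{equation}
So there are two kinds of invariant curves in $E$.
\begin{itemize}
\item If crossing the wall exchanges some $e_i$ and $e_j$, the curve is a line
in a fibre of $\pi$. Its class $f$ is the relation $e_1+\dots+e_{n-1}=e$.
\item If crossing the wall exchanges $u$ and $v$, the curve is a section of
$E\to C$, and $D_u$ has degree $1$ on it.
\end{itemize}

\begin{prop}\label{neg}
For every curve $\Gamma\subset E$, we have $E\cdot\Gamma<0$ and
\[
-(E\cdot\Gamma)f-[\Gamma]\in\NE(\tilde X).
\]
\end{prop}

\begin{proof}
Let $H$ be ample on $\tilde X$. The divisor $H+(H\cdot f)E$ has degree $0$ on
$f$, so it is linearly equivalent to $\pi^*M$ for a divisor $M$ on $X$. It is
positive on every curve not contained in $E$. Hence $M$ is positive on every
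curve of $X$ other than $C$. Since $X$ has no ample divisor, (c) gives
$M\cdot C\leq0$. As $\pi_*\Gamma$ is a nonnegative multiple of $C$, we get
\[
H\cdot\Gamma+(H\cdot f)(E\cdot\Gamma)=M\cdot\pi_*\Gamma\leq0.
\]
Thus $E\cdot\Gamma<0$. The same inequality says that
$-(E\cdot\Gamma)f-[\Gamma]$ is nonnegative on every ample class, hence on
every nef class, so it lies in $\NE(\tilde X)$.
\end{proof}

\begin{cor}\label{obs}
The class $f$ is not extremal, and $D_u$ is not nef.
\end{cor}

\begin{proof}
Take for $\Gamma$ an invariant section. Then $cf=[\Gamma]+\delta$ with $c>0$
and $\delta\in\NE(\tilde X)$. Since $D_u\cdot f=0$ and $D_u\cdot\Gamma=1$, the
class $[\Gamma]$ is not proportional to $f$, and $D_u\cdot\delta=-1$.
\end{proof}

\section{The three constructions}\label{three}

The following notions are those of \cite[\S3]{Bon}. In each of them $Y$ is a
projective toric variety, $Z\subset Y$ is an invariant subvariety of
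codimension two, and $\tilde X=B_Z(Y)$.

\subsection{Trivial reduction}
There are a non-projective toric variety $X'$, an invariant curve
$C'\subset X'$ and a fixed point $p\in C'$ such that $X=B_p(X')$ and $C$ is
the strict transform of $C'$. Moreover $Y=B_{C'}(X')$, and $Z$ is the fibre of
$Y\to X'$ over $p$.

\subsection{Forbidden flip}
We have $Z\simeq\PP^{n-2}$ and $N_{Z/Y}\simeq\cO(-1)^{\oplus2}$, and the lines
of $Z$ are not extremal in $\NE(Y)$. The exceptional divisor
$\PP^1\times\PP^{n-2}$ over $Z$ is $E$, and $\pi|_E$ is the first projection.

\subsection{Elementary transformation}
The variety $Y$ contains an invariant divisor $\bar E=\PP(\mathcal E)$, where
$\mathcal E$ has rank $n-1$ on $\PP^1$, and $N_{\bar E/Y}$ is pulled back from
$\PP^1$. The centre is $Z=\PP(\mathcal E')$ for a subbundle
$\mathcal E'\subset\mathcal E$ of rank $n-2$. The strict transform of $\bar E$
is $E$, and $\pi|_E$ is the projection $E\simeq\bar E\to\PP^1$.

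\section{Classification of the Mori contractions meeting $E$}

\begin{theoA}[Bonavero]
Let $X$ be a non-projective toric variety and $C\subset X$ an invariant curve
such that $\tilde X=B_C(X)$ is projective. Let $\omega\subset\tilde X$ be a
Mori extremal curve meeting the exceptional divisor $E$, and let
$\varphi:\tilde X\to Y$ be the contraction of its ray. Then one of the
following holds:
\begin{itemize}
\item the pair $(X,C)$ has a trivial reduction;
\item $X$ arises from $Y$ by a forbidden flip;
\item $X$ arises from $Y$ by an elementary transformation.
\end{itemize}
In each case $Y$ is a smooth projective toric variety and $\varphi$ is the
blow-up $B_Z(Y)\to Y$ of the corresponding construction of \S\ref{three}.
\end{theoA}

\noindent{\bf Comment. } The curve $\omega$ need not be invariant. The
condition $-K_{\tilde X}\cdot\omega>0$ is used only once, to bound the
right-hand side of the extremal relation.

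\subsection{The extremal relation}

Let $\gamma$, $P$ and $Q$ be attached to the ray of $\omega$ as in \S1.2.

\begin{prop}\label{rel}
After possibly renumbering the $e_i$ and exchanging $u$ and $v$, the relation
$\gamma$ is one of
\[
e+e'=u,\qquad e+e'=e_1,\qquad u+v=e,
\]
where $e'$ is a generator of $\Delta$.
\end{prop}

\begin{proof}
If $\omega\not\subset E$ then $E\cdot\omega>0$, and if $\omega\subset E$ then
$E\cdot\omega<0$ by Proposition~\ref{neg}. Hence $e\in P\cup Q$. Fix a maximal
cone $\sigma\supset Q$ of $\tilde\Delta$.

Suppose that $p,p'$ are distinct elements of $P\setminus\{e\}$. By
Lemma~\ref{exch}, $\sigma_p$ and $\sigma_{p'}$ are adjacent maximal cones
containing $e$. By (b), their common wall defines a curve in $E$ of class
$\gamma$. Then $e\in Q$ by Proposition~\ref{neg}. Moreover $\gamma\neq f$ by
Corollary~\ref{obs}, so this curve is a section and $\{p,p'\}=\{u,v\}$. Since
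$|P|\geq2$, we conclude that
\[
\text{either}\quad P=\{u,v\}\ \text{and}\ e\in Q,
\qquad\text{or}\quad P=\{e,e'\}\ \text{for some }e'\neq e.
\]

Now $0<-K_{\tilde X}\cdot\gamma=2-\sum_{q\in Q}|\gamma_q|$, so the right-hand
side of $\gamma$ is zero or a single generator. Thus $\gamma$ is $u+v=e$,
$e+e'=z$ or $e+e'=0$. In the second case $e$ and $z$ both belong to the cone
$\sigma_{e'}$, so $z\in A\cup\{u,v\}$ by \eqref{star}.

It remains to exclude $e+e'=0$. In that case $Q=\emptyset$. By
Lemma~\ref{exch}, every maximal cone is one of the cones \eqref{star}, or is
obtained from one of them by replacing $e$ with $-e$. Hence $D_u$ and $D_v$
are disjoint, and the character $\lambda$ has divisor $D_u-D_v$. This makes
$D_u$ nef, contrary to Corollary~\ref{obs}.
\end{proof}

By Lemma~\ref{down}, $Y$ is smooth and $\varphi$ is its blow-up along
$Z=V(P)$. We finish the proof of Theorem~A by matching the three relations
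with the three constructions.

\subsection{The case $e+e'=u$: trivial reduction}

Here $\lambda(e')=1$, so $e'\notin A$. By \eqref{star} and Lemma~\ref{exch},
the maximal cones of $\tilde\Delta$ containing $u$ are the $A_i\cup\{e,u\}$
and the $A_i\cup\{e',u\}$. Those of $\Delta$ are therefore $A\cup\{u\}$ and
the $A_i\cup\{e',u\}$. Since $u=e_1+\dots+e_{n-1}+e'$, they form a single
family \eqref{family}, with $S=A\cup\{e'\}$. Merging it gives $X=B_p(X')$,
where $p=V(S)$ is a fixed point. The variety $X'$ is not projective, because
$X$ is not.

In the fan of $X'$, the wall $A$ separates $A\cup\{e'\}$ from $A\cup\{v\}$. It
defines a curve $C'$ through $p$ with strict transform $C$. The maximal cones
of $B_{C'}(X')$ are the $A_i\cup\{e,e'\}$ together with the maximal cones of
$\tilde\Delta$ that omit $u$. This is the fan of $Y$. So $Y=B_{C'}(X')$, and
$Z=V(\{e,e'\})$ is the fibre over $p$.

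\subsection{The case $e+e'=e_1$: elementary transformation}

The centre $Z=V(\{e,e'\})$ is a divisor in the smooth divisor
$\bar E=V(\{e\})\subset Y$, whose strict transform is $E$. Hence $\varphi$
maps $E$ isomorphically onto $\bar E$, and $E\cap D_{e_1}$ onto $Z$. On the
other hand, $D_{e_1}$ is the strict transform under $\pi$ of a smooth
invariant divisor $D\supset C$ of $X$. Therefore
\[
(\bar E,Z)\simeq(E,E\cap D_{e_1})=\bigl(\PP(N_{C/X}),\PP(N_{C/D})\bigr),
\]
the projection to $C\simeq\PP^1$ being $\pi|_E$. Finally
$\varphi^*\bar E\cdot f=(E+D_{e_1})\cdot f=-1+1=0$. So $N_{\bar E/Y}$ is
trivial on the fibres of $\bar E\to\PP^1$, and is pulled back from $\PP^1$.

\subsection{The case $u+v=e$: forbidden flip}

Here $E$ is the exceptional divisor of both $\pi$ and $\varphi$. Modulo $e$ we
have $u+v=0$ and $e_1+\dots+e_{n-1}=0$, so \eqref{star} gives
$E=\PP^1\times\PP^{n-2}$. The maps $E\to C$ and $E\to Z$ come from dividing by
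the span of $A$ and by the span of $u,v$, so they are the two projections.
Thus $Z\simeq\PP^{n-2}$, and its lines have class $\ell=\varphi_*f$. Moreover
$Z$ is the transverse intersection of two invariant divisors of $Y$. Their
pull-backs $D_u+E$ and $D_v+E$ have degree $-1$ on $f$, so
$N_{Z/Y}\simeq\cO(-1)^{\oplus2}$.

It remains to see that $\ell$ is not extremal. Proposition~\ref{neg}, applied
to a fibre of $E\to Z$, gives $f-\gamma=\sum t_j[\Gamma_j]$ with curves
$\Gamma_j$ and $t_j>0$. Suppose that $\ell=\varphi_*(f-\gamma)$ is extremal.
Then each $\varphi_*[\Gamma_j]$ is a multiple of $\ell$, so each $[\Gamma_j]$
lies in $\RR f+\RR\gamma$. On this plane $D_u$ and $D_v$ have the same degree.
Since $D_u\cdot(f-\gamma)=-1$, some $\Gamma_j$ is negative on both divisors,
and so lies in $D_u\cap D_v$. But $D_u\cap D_v=\emptyset$, because
$V(\{u,v\})$ has been blown up. This contradiction completes the proof of
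Theorem~A. \qed

\end{document}
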